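\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}[2]{\mathrm{KL}\bigl(#1\,\|\,#2\bigr)}
\newcommand{\dH}{d_{\mathrm H}}

\title{A Short Proof of the Minimax Rates\\ for Conditional Density Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bilodeau, Foster and Roy showed that empirical Hellinger entropy determines, up to logarithmic factors, the minimax Kullback--Leibler risk of a well-specified class of bounded conditional densities. Their upper bound carries an empirical cover over to new covariates by means of local Rademacher complexities and chaining.

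We give a short, self-contained proof that uses no empirical process theory. Our estimator substitutes the test covariate for one of the training covariates before it builds the cover, so the cover is only evaluated at the points where it was built. The upper bound then follows from convexity, a telescoping product and one scalar inequality. The same inequality gives the lower bound. The proof also removes a side condition from the nonparametric upper bound and a logarithmic factor from the parametric one.
\end{abstract}

\section{Introduction}

In \emph{conditional density estimation}, one observes $n$ independent covariate--response pairs and must predict the law of a new response given its covariate. The quality of an estimate $\hat f$ of the true conditional density $f^*$ is measured by
\[
\E_{Z\sim\mu}\,\KL{f^*(Z)}{\hat f(Z)},
\]
where the covariate distribution $\mu$ is unknown and arbitrary. Bilodeau, Foster and Roy \cite{BFR} proved that, for classes of parametric or nonparametric size, the minimax risk is $\eps_n^2$ up to logarithmic factors, where
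\[
\cH(\eps_n,n)\asymp n\eps_n^2
\]
and $\cH$ is the \emph{empirical Hellinger entropy} of the class.

The hard half of this result is the upper bound. An empirical cover approximates the class only at the covariates used to build it, whereas the risk is measured at a fresh covariate. In \cite{BFR} the cover is built on half of the sample and then shown to be accurate under $\mu$. That step uses Bousquet's localization theorem \cite{Bou}, a Rademacher bound for smooth losses \cite{SST}, Dudley's entropy integral, and a fixed-point computation for each entropy regime.

\paragraph{Contributions.}
We remove this step. To predict at a point $z$, we replace the $t$th training covariate by $z$ and cover the class on the resulting $n$ points. We then take the Bayes prediction from the first $t-1$ responses and average over $t$. The replacement does not change the joint law of the variables that the prediction uses. The classical fixed-design argument of Yang and Barron \cite{YB99} therefore applies directly, and gives
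\[
\text{minimax risk}\ \le\ \frac{\cH(\eps,n)}{n}+O\Bigl(\eps^2\log\frac1\eps\Bigr)
\]
for every class and every small $\eps$, with no remainder term. We also give a direct proof of the lower bound that needs neither local entropy nor mutual information. No result of \cite{BFR} is used.

Letting a prior depend on the test covariate is a known idea. Our substitution step is a variant of the transductive online-to-batch conversion of Qian, Rakhlin and Zhivotovskiy \cite{QRZ}. Our contribution is to show that this idea replaces all of the empirical process theory in \cite{BFR}, with no loss in the bounds.

\paragraph{Organization.}
Section~\ref{sec:setting} fixes the setting. Section~\ref{sec:results} states the results, defines the estimator, and compares our statements with the original ones. Section~\ref{sec:proofs} contains the proofs, apart from the choice of scales, which is made in Appendix~\ref{app:rates}. Sections~\ref{sec:related} and~\ref{sec:conclusion} discuss related work and conclude. Appendices~\ref{app:boundary} and~\ref{app:meas} treat two boundary cases and measurability.

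\section{Problem setting}\label{sec:setting}

\subsection{Probability spaces and statistical assumptions}

Let $\cX$ and $\cY$ be measurable spaces and let $\nu$ be a measure on $\cY$. A \emph{conditional density} is a jointly measurable function $f(y\mid x)$ such that $f(x):=f(\cdot\mid x)$ is a probability density with respect to $\nu$ for each $x$. The sample $(X_t,Y_t)_{t\le n}$ is i.i.d., with $X_t\sim\mu$ and $Y_t\mid X_t\sim f^*(X_t)$. We fix a class $\cF$ of conditional densities and make the two assumptions of \cite{BFR}.

\begin{assumption}
The true conditional density $f^*$ belongs to $\cF$.
\end{assumption}

\begin{assumption}
Every $f\in\cF$ is bounded by $B<\infty$, and $K:=\nu(\cY)<\infty$.
\end{assumption}

Densities integrate to one, so $BK\ge1$. Throughout, $n\ge2$ and
\[
L:=\log(nBK)\ge\log2 .
\]

\subsection{Estimation and risk}

An \emph{estimator} $\hat f$ maps the sample measurably to a conditional density, which need not lie in $\cF$. The \emph{minimax risk} is
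\[
\cR_n=\inf_{\hat f}\ \sup_{\mu}\ \sup_{f^*\in\cF}\ \E\,\KL{f^*(Z)}{\hat f(Z)},
\]
where $Z\sim\mu$ is independent of the sample.

\paragraph{Additional notation.}
For densities $f,g$ on $\cY$, the Hellinger distance is given by
\[
\dH^2(f,g)=\tfrac12\int(\sqrt f-\sqrt g)^2\,d\nu=1-\int\sqrt{fg}\,d\nu .
\]
The inequality $\log v\le v-1$, applied to $v=\sqrt{g/f}$, gives $\KL{f}{g}\ge2\dH^2(f,g)$. We write $\log_+=\max\{\log,0\}$.

\section{Main results}\label{sec:results}

\subsection{Empirical metric entropy}

A \emph{design} $x=x_{1:m}\in\cX^m$ defines a pseudometric on conditional densities,
\[
d_x(f,g)=\Bigl(\frac1m\sum_{t=1}^m\dH^2\bigl(f(x_t),g(x_t)\bigr)\Bigr)^{1/2}.
\]
An \emph{$\eps$-cover on $x$} is a subset of $\cF$ whose closed $d_x$-balls of radius $\eps$ cover $\cF$. Let $N(\eps,x)$ be the least size of such a cover. The \emph{empirical Hellinger entropy} is
\[
\cH(\eps,m)=\sup_{x\in\cX^m}\log N(\eps,x).
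\]
When it is finite, the supremum is attained and is the logarithm of an integer.

We take covers to be chosen measurably in the design. The estimator of \cite{BFR} tacitly requires the same convention. Appendix~\ref{app:meas} shows that the usual separability condition suffices.

\subsection{Minimax upper and lower bounds}

In both theorems $p,C>0$ are arbitrary, and $C$ may depend on $n$.

\begin{theorem}[Main upper bound]\label{thm:upper}
\leavevmode
\begin{enumerate}
\item[(a)] If $\cH(\eps,n)\le C\eps^{-p}$ for all $\eps>0$, then
\[
\cR_n\le c\;C^{\frac2{p+2}}\,L^{\frac p{p+2}}\,n^{-\frac2{p+2}},
\]
where $c=23$ if $C\ge n^{-p}$, and $c=23+p$ otherwise.
\item[(b)] If $\cH(\eps,n)\le p\log_+(C/\eps)$ for all $\eps>0$, then
\[
\cR_n\le\frac{p\log_+(C\sqrt n)+22L}{n}.
\]
\end{enumerate}
\end{theorem}

The lower bound needs its entropy hypothesis at only two scales. For fixed parameters, both scales tend to zero as $n\to\infty$.

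\begin{theorem}[Main lower bound]\label{thm:lower}
Let $n\ge3$ be large enough that $pn\ge231\log n$.
\begin{enumerate}
\item[(a)] Let $0<a\le b$. Put $\eps_n=\bigl(\frac{bpC}{154\,nL}\bigr)^{1/(p+2)}$ and $\delta_n=(a/b)^{1/p}\eps_n/e$. If $aC\eps^{-p}\le\cH(\eps,n)\le bC\eps^{-p}$ for $\eps\in\{\delta_n,\eps_n\}$, then
\[
\cR_n\ge\frac{(a/b)^{2/p}\,(bp/154)^{\frac2{p+2}}}{8e^2}\;
C^{\frac2{p+2}}\,L^{-\frac2{p+2}}\,n^{-\frac2{p+2}}.
\]
\item[(b)] Let $b\ge0$. Put $\eps_n=\bigl(\frac{p}{154\,nL}\bigr)^{1/2}$ and $\delta_n=e^{-2b-1}\eps_n$. If $|\cH(\eps,n)-p\log(C/\eps)|\le bp$ for $\eps\in\{\delta_n,\eps_n\}$, then
\[
\cR_n\ge\frac{e^{-4b-2}}{1232}\cdot\frac{p}{nL}.
\]
\end{enumerate}
\end{theorem}

These follow from Theorems~\ref{thm:qupper} and~\ref{thm:qlower} below, which assume nothing about the growth of the entropy.

\subsection{Minimax estimator}\label{sec:estimator}

Fix $\eps>0$ such that $N:=e^{\cH(\eps,n)}$ is finite. As in \cite{BFR}, we smooth each density $g$ by mixing in the uniform density:
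\[
\tilde g=\frac{g+\eps^2/K}{1+\eps^2}.
\]
For each design $x\in\cX^n$, let $g^x_1,\dots,g^x_N$ be an $\eps$-cover on $x$, with repetitions if necessary. Define the Bayes mixture over the smoothed cover and its predictive densities by
\[
Q_x(y_{1:t})=\frac1N\sum_{j=1}^N\prod_{s=1}^t\tilde g^x_j(y_s\mid x_s),
\qquad
q_t(y\mid x,y_{1:t-1})=\frac{Q_x(y_{1:t-1},y)}{Q_x(y_{1:t-1})},
\]
where $Q_x=1$ on the empty sequence. Write $X=X_{1:n}$, and let $X^{t\to z}$ be $X$ with its $t$th entry replaced by $z$. The estimator is
\begin{equation}\label{eq:estimator}
\hat f(y\mid z)=\frac1n\sum_{t=1}^n q_t\bigl(y\mid X^{t\to z},\,Y_{1:t-1}\bigr).
\end{equation}
Each summand is a convex combination of smoothed densities at $z$, so $\hat f$ is a conditional density. The $t$th summand uses only the responses $Y_{1:t-1}$, whose covariates are unchanged by the substitution.

\subsection{Examples}

\paragraph{Finite classes.}
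Letting $\eps\to0$ in Theorem~\ref{thm:qupper} gives the classical bound $\cR_n\le(\log|\cF|)/n$. The general analysis in \cite{BFR} loses logarithmic factors in this case.

\paragraph{Vapnik--Chervonenkis classes.}
Let $\cY=\{0,1\}$, and suppose the maps $x\mapsto f(1\mid x)$ form a class of pseudo-dimension $d\ge1$. Haussler \cite{Hau} showed that such a class has $L^1$ packing numbers at most $e(d+1)(2e/\eta)^d$ at scale $\eta\le1$, under any probability measure. Since $\dH^2$ is at most the total variation distance, $\cH(\eps,n)\lesssim d\log_+(e/\eps)$. Theorem~\ref{thm:upper}(b) gives $\cR_n\lesssim d(\log n)/n$, in place of the bound $d(\log n)^2/n$ in \cite{BFR}.

\subsection{Discussion}\label{sec:discussion}

\paragraph{Comparison with the original upper bound.}
Theorem~1 of \cite{BFR} gives the rate in Theorem~\ref{thm:upper}(a) under a side condition: $C\lesssim n^{p/(p+2)}$ for $p\le2$, and $C\lesssim n^{4/(p(p+2))}$ for $p>2$. We need no such condition. In the parametric case it assumes $nC^2>p$ and bounds $n\cR_n$ by a constant times
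\[
p\log(C\sqrt n)+pL\log\bigl(C\sqrt{n/p}\bigr)+L\log n .
\]
The middle term is positive. Also $p\log(C\sqrt n)\ge\frac p2\log p\ge-\frac1{2e}$, and $L\log n-\frac1{2e}\ge0.4L$. The expression is therefore at least $p\log_+(C\sqrt n)+0.4L$, so Theorem~\ref{thm:upper}(b) implies the original bound. A constant hidden in the entropy hypothesis can be absorbed into $C$ in (a) and into $p$ in (b).

\paragraph{Comparison with the original lower bound.}
Theorem~2 of \cite{BFR} writes its hypotheses as $\cH\asymp C\eps^{-p}$ and $\cH\asymp p\log(C/\eps)$, and its proof treats both as equalities. Theorem~\ref{thm:lower} allows arbitrary multiplicative constants in the first and an additive error $O(p)$ in the second.

If the second hypothesis is read as allowing arbitrary multiplicative constants, the conclusion for all large $n$ is false. Appendix~\ref{app:boundary} gives a counterexample and proves that, under this reading, the bound holds for infinitely many $n$.

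\paragraph{On constants.}
Our constants do not depend on $n,B,K$ or $C$. They are also uniform in $p$, with two exceptions. The first is the degenerate range $C<n^{-p}$ in Theorem~\ref{thm:upper}(a), where a factor of order $p$ is necessary (Appendix~\ref{app:boundary}). The second is the limit $p\to0$ in Theorem~\ref{thm:lower}(a). There, for $a=b$, our constant is of order $p$, as is the constant obtained in the proof in \cite{BFR}.

\section{Proofs for main theorems}\label{sec:proofs}

\subsection{Technical preliminaries}

Both bounds rest on the following comparison between KL divergence and Hellinger distance. It is a smoothed form of classical inequalities \cite[Lemma~5]{BM}, \cite[Lemma~4]{YB98}, and we prove it directly. Put
\[
\kappa(\eps)=3\eps^2\bigl(3+\log_+(BK/\eps^2)\bigr).
\]

\begin{lemma}\label{lem:kl}
If $x\in\cX^m$ and $f,g\in\cF$ satisfy $d_x(f,g)\le\eps$, then
\[
\frac1m\sum_{t=1}^m\KL{f(x_t)}{\tilde g(x_t)}\le\kappa(\eps).
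\]
\end{lemma}

\begin{proof}
For $v\ge0$ we have
\begin{equation}\label{eq:scalar}
2v^2\log v-v^2+1\le(3+2\log_+v)(v-1)^2 .
\end{equation}
Indeed, for $v\le1$ the bound $\log v\le v-1$ makes the left side at most $(2v+1)(v-1)^2$. For $v\ge1$, write $v^2\log v=(v-1)^2\log v+(2v-1)\log v$ and apply the same bound to the last logarithm.

Fix a covariate and drop it from the notation. Let $h=g+\eps^2/K$, so that $\int h=1+\eps^2$ and $f/h\le BK/\eps^2$. Use $\log(1+\eps^2)\le\eps^2=\int(h-f)$, and then \eqref{eq:scalar} with $v=\sqrt{f/h}$, multiplied by $h$:
\[
\KL{f}{\tilde g}\le\int\Bigl(f\log\frac fh-f+h\Bigr)
\le\Bigl(3+\log_+\frac{BK}{\eps^2}\Bigr)\int\bigl(\sqrt f-\sqrt h\bigr)^2 .
\]
Since $h\ge g$, the last integral is $2+\eps^2-2\int\sqrt{fh}\le\eps^2+2\dH^2(f,g)$. Averaging over the design proves the lemma.
\end{proof}

\subsection{Proof for risk upper bound}

\begin{theorem}[Quantitative version of Theorem~\ref{thm:upper}]\label{thm:qupper}
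For every $\eps>0$,
\[
\cR_n\le\frac{\cH(\eps,n)}{n}+\kappa(\eps).
\]
\end{theorem}

\begin{proof}
We may assume that $\cH(\eps,n)$ is finite. Fix $\mu$ and $f^*\in\cF$, and let $\hat f$ be the estimator \eqref{eq:estimator}. All logarithms below are integrable, because $\nu$ is finite, $f^*$ is bounded, and each $q_t$ is bounded above and away from zero.

Given $X_{1:t-1}$, the responses $Y_{1:t-1}$ are independent of $X_{t:n}$ and $Z$. Hence
\begin{equation}\label{eq:swap}
(X^{t\to Z},\,Y_{1:t-1})\quad\text{has the same law as}\quad(X,\,Y_{1:t-1}),
\end{equation}
with $Z$ in the role of $X_t$. By convexity of the KL divergence and \eqref{eq:swap},
\begin{align*}
n\,\E\,\KL{f^*(Z)}{\hat f(Z)}
&\le\sum_{t=1}^n\E\,\KL{f^*(Z)}{q_t(\cdot\mid X^{t\to Z},Y_{1:t-1})}\\
&=\sum_{t=1}^n\E\,\KL{f^*(X_t)}{q_t(\cdot\mid X,Y_{1:t-1})}\\
&=\E\log\frac{\prod_{t=1}^n f^*(Y_t\mid X_t)}{Q_X(Y_{1:n})}.
\end{align*}
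The last equality holds because $Y_t\sim f^*(X_t)$ given $(X,Y_{1:t-1})$, and the product of the $q_t$ telescopes.

Now condition on $X=x$, and choose $g=g^x_j$ with $d_x(f^*,g)\le\eps$. Keeping only this term of the mixture gives $Q_x(y_{1:n})\ge N^{-1}\prod_t\tilde g(y_t\mid x_t)$. By Lemma~\ref{lem:kl}, the conditional expectation is at most
\[
\log N+\sum_{t=1}^n\KL{f^*(x_t)}{\tilde g(x_t)}\le\cH(\eps,n)+n\kappa(\eps).\qedhere
\]
\end{proof}

\subsection{Proof for risk lower bound}

The lower bound says that the risk is large whenever the entropy grows enough between two scales. The design length $m$ need not equal the sample size.

\begin{theorem}[Quantitative version of Theorem~\ref{thm:lower}]\label{thm:qlower}
Let $0<\delta<\eps$ and $m\ge1$, with $\cH(\delta,m)$ finite. If
\[
\cH(\delta,m)-\cH(\eps,m)\ge7n\kappa(\eps),
\]
then $\cR_n\ge\delta^2/8$.
\end{theorem}

\begin{proof}
Let $x\in\cX^m$ attain $\cH(\delta,m)$, and let $\mu$ be its empirical measure. Pick elements of $\cF$ one at a time, at pairwise $d_x$-distances greater than $\delta$. This can be continued until they form a $\delta$-cover, so we can pick $e^{\cH(\delta,m)}$ of them. They are covered by at most $e^{\cH(\eps,m)}$ balls of radius $\eps$. One such ball, with centre $g\in\cF$, therefore contains $M$ of them, say $f_1,\dots,f_M$, where
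\[
\log M\ge7n\kappa(\eps)>0 .
\]

Fix an estimator $\hat f$. The events $A_j=\{d_x(\hat f,f_j)\le\delta/2\}$ are disjoint. So if $Q$ is the law of the sample under $(\mu,\tilde g)$, then $Q(A_j)\le1/M$ for some $j$. Let $P$ be the law of the sample under $(\mu,f_j)$. Lemma~\ref{lem:kl} gives $\KL{P}{Q}\le n\kappa(\eps)$.

By Jensen's inequality, $\E_P\,\phi\le\KL{P}{Q}+\log\E_Q\,e^{\phi}$ for every bounded $\phi$. Taking $\phi=\mathbf 1_{A_j}\log M$ gives
\[
P(A_j)\log M\le n\kappa(\eps)+\log\Bigl(2-\frac1M\Bigr)\le\Bigl(\frac17+\frac35\Bigr)\log M .
\]
Here $\log(2-1/M)\le\frac35\log M$ is checked directly for $M=2,3$, and follows from $\log2\le\frac12\log M$ for $M\ge4$. Thus $P(A_j)\le3/4$. Outside $A_j$,
\[
\E_{Z\sim\mu}\,\KL{f_j(Z)}{\hat f(Z)}\ge2d_x^2(f_j,\hat f)\ge\delta^2/2 .
\]
The risk of $\hat f$ at $(\mu,f_j)$ is therefore at least $\delta^2/8$.
\end{proof}

\section{Related work}\label{sec:related}

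\subsection{Mixture estimators and entropy bounds}

Averaging Bayes predictive densities over sample sizes goes back to Barron \cite{Bar} and was developed by Catoni \cite{Cat97} and by Yang and Barron \cite{YB99}. The mixture over a cover is from \cite{YB99}. Empirical Hellinger entropy, and the smoothing of an empirical cover, are taken from \cite{BFR}. Compton et al.\ \cite{CLMQZ} recently sharpened the Yang--Barron method for convex classes without covariates.

Our lower bound shortens a standard argument. The pigeonhole step underlies the comparison of local and global entropy in \cite{YB99}, which \cite{BFR} also uses. The testing step is a form of Fano's inequality that remains useful for $M=2$; see Birg\'e \cite{Bir} and Gerchinovitz, M\'enard and Stoltz \cite{GMS}.

\subsection{Transductive prediction}

Treating the test covariate on the same footing as the training covariates is central to the one-inclusion algorithm \cite{HLW} and to the exchangeable priors of Audibert \cite{Aud} and Catoni \cite{Cat07}. Sequential prediction with covariates known in advance was studied in \cite{BKM,KK}.

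The closest work to ours is that of Qian, Rakhlin and Zhivotovskiy \cite{QRZ}. Their Proposition~25 converts regret bounds for a learner who knows the set of covariates into excess risk bounds, and they apply it to linear and logistic regression. The substitution in \eqref{eq:estimator} is an ordered version of this conversion, so the cover need not be a symmetric function of the design. To our knowledge, the conversion has not previously been used to prove the theorem of \cite{BFR}.

\subsection{Sequential prediction under logarithmic loss}

Our estimator uses the covariates $X_{t+1:n}$ in its $t$th term, so it does not give a regret bound when covariates arrive one at a time. For that problem, Jia, Polyanskiy and Rakhlin \cite{JPR} treat adversarial covariates through a sequential square-root entropy. Wu and Szpankowski \cite{WS} obtain $O(d\log n)$ regret for two-level VC models with i.i.d.\ covariates.

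\section{Conclusion}\label{sec:conclusion}

The minimax rates for conditional density estimation can be proved without showing that an empirical cover generalizes. Once the test covariate is placed in the design, the upper bound is a fixed-design calculation, and both bounds come from Lemma~\ref{lem:kl}. The argument is specific to expected risk. It would be interesting to find an equally short proof of a high-probability bound.

\appendix

\section{Proofs for specific rates}\label{app:rates}

If $\eps\ge1/(nBK)$, then $BK/\eps^2\le e^{3L}$. Since $L\ge\log2$, this gives
\begin{equation}\label{eq:kappa}
\kappa(\eps)\le9(1+L)\eps^2\le22L\eps^2\qquad\text{for }\eps\ge1/(nBK).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For (b), take $\eps=n^{-1/2}$ in Theorem~\ref{thm:qupper} and apply \eqref{eq:kappa}.

For (a), take $\eps=(C/(nL))^{1/(p+2)}$. Then $C\eps^{-p}/n=L\eps^2$, which is the claimed rate. If $\eps\ge1/(nBK)$, Theorem~\ref{thm:qupper} and \eqref{eq:kappa} give $\cR_n\le23L\eps^2$. This covers every $C\ge n^{-p}$, because then $C(nBK)^{p+2}\ge n\cdot nBK\ge nL$.

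In the remaining degenerate case, $\eps<1/(nBK)$, so $w:=2nL\eps^2\le2Le^{-L}<1$. At the scale $\eps_0=(2C)^{1/p}=w^{1/p}\eps$, the entropy is at most $1/2<\log2$, and is therefore zero. Also $BK/\eps_0^2=2Le^Lw^{-1-2/p}\le e^{2L}w^{-1-2/p}$ and $w^{2/p}\log(1/w)\le p/(2e)$. Theorem~\ref{thm:qupper} at scale $\eps_0$ gives
\[
\cR_n\le\kappa(\eps_0)\le3\eps^2\Bigl(3+2L+\frac{p+2}{2e}\Bigr)\le(23+p)L\eps^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\Delta=\cH(\delta_n,n)-\cH(\eps_n,n)$. The hypotheses give
\begin{align*}
\text{(a)}\quad&\Delta\ge(e^p-1)\,bC\eps_n^{-p}\ge p\,bC\eps_n^{-p}=154\,nL\eps_n^2,\\
\text{(b)}\quad&\Delta\ge p\log(\eps_n/\delta_n)-2bp=p=154\,nL\eps_n^2 .
\end{align*}
We check that \eqref{eq:kappa} applies at $\eps_n$. In (a), $\cH(\eps_n,n)$ is positive, so $bC\eps_n^{-p}\ge\log2$. In both cases, then, $154\,nL\eps_n^2\ge2p/3$. For $n\ge3$ we have $L\le BK\log n$, and so
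\[
\eps_n^2\ge\frac{p}{231\,nL}\ge\frac{\log n}{n^2L}\ge\frac1{(nBK)^2}.
\]
By \eqref{eq:kappa}, $\Delta\ge7n\kappa(\eps_n)$. Theorem~\ref{thm:qlower} gives $\cR_n\ge\delta_n^2/8$, which is the stated bound in each case.
\end{proof}

\section{Boundary cases}\label{app:boundary}

This appendix supports the remarks in Section~\ref{sec:discussion}. The proofs above do not depend on it.

\paragraph{With multiplicative constants, the parametric lower bound can fail for infinitely many $n$.}
Let $\cX$ be a single point and let $S=\mathbb N\cap\bigcup_{j\ge1}[4^j,2\cdot4^j)$. Consider the Bernoulli distributions with mean in
\[
\Theta=\Bigl\{\tfrac14+\sum_{k\in S}\omega_k2^{-k}:\ \omega_k\in\{0,1\}\Bigr\}\subset\bigl[\tfrac14,\tfrac38\bigr].
\]
On this interval, $\dH$ and $\sqrt{\mathrm{KL}}$ are both comparable to the distance between the means. Truncating after digit $m$ leaves $2^{|S\cap[1,m]|}$ points, which are $2^{-m}$-separated and $2^{-m}$-dense in $\Theta$. Since $m/3-1\le|S\cap[1,m]|\le m$, we have $\cH(\eps,n)\asymp\log(1/\eps)$ for small $\eps$.

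Now take $m=2\cdot4^j$ and $n=2^{3m}$. Digits $m,\dots,2m-1$ always vanish, so any two points of $\Theta$ are either within $2^{1-2m}$ of each other or at least $2^{-m}$ apart. By Hoeffding's inequality, the sample mean is within $2^{-m}/4$ of the truth except with probability $2\exp(-2^m/8)$. On that event, the point of $\Theta$ nearest to the sample mean is within $2^{-m}/2$ of the truth, and hence within $2^{1-2m}$. Thus $\cR_n\lesssim n^{-4/3}$ along this sequence, which is much smaller than $1/(nL)$.

\paragraph{It still holds for infinitely many $n$.}
Suppose that, for some fixed $m$, we have $ap\log(C/\eps)\le\cH(\eps,m)<\infty$ for all small $\eps$. Then
\[
\cH(e^{-k-1},m)-\cH(e^{-k},m)\ge ap/2
\]
for infinitely many integers $k$. For such a $k$, put $\eps=e^{-k}$ and let $n$ be the largest integer with $154\,nL\eps^2\le ap/2$. When $k$ is large, we also have $154\,nL\eps^2\ge ap/4$, and hence $\eps\ge1/(nBK)$. Theorem~\ref{thm:qlower} and \eqref{eq:kappa} give $\cR_n\ge\eps^2/(8e^2)\gtrsim ap/(nL)$.

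\paragraph{The factor $p$ is needed when $C$ is very small.}
Let $\cX$ be a single point and let $\cY=[0,1]$ with Lebesgue measure. Split $[1/2,1]$ into $m\ge3$ intervals $I_j$ of length $\eta=1/(2m)$, and put $f_j=2(1-\eta)\mathbf 1_{[0,1/2)}+\mathbf 1_{I_j}$. All pairwise Hellinger distances equal $\sqrt\eta$. So the hypothesis of Theorem~\ref{thm:upper}(a) holds with $p=\log m$ and $C=p\,\eta^{p/2}$. For $n=2$, the rate in that theorem is at most $(\log4)\,\eta\,(2pe^p)^{2/(p+2)}=O(\eta)$.

However, with probability $(1-\eta)^2\ge1/4$ both responses fall in $[0,1/2)$ and carry no information about $j$. For any density $q$, the average of $\KL{f_j}{q}$ over $j$ is at least its value at $q=\frac1m\sum_jf_j$, which is $\eta\log m$. Hence $\cR_2\ge p\eta/4$.

\section{Measurable choice of covers}\label{app:meas}

Our convention is that the maps $(x,z,y)\mapsto g^x_j(y\mid z)$ are jointly measurable. It is used only to make \eqref{eq:estimator} a measurable estimator.

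Suppose instead that $\cF$ has a countable subclass $\cF_0$ that is dense for every $d_x$. Fix $\eps'>\eps$. For each design $x$, moving the centres of an $\eps$-cover into $\cF_0$ shows that some $N$-tuple from $\cF_0$ is an $\eps'$-cover of $\cF_0$. Choose the first such tuple in a fixed enumeration of $\cF_0^N$. By density, it is an $\eps'$-cover of $\cF$.

This choice is measurable, because it is determined by countably many conditions $d_x(f,g)\le\eps'$ with $f,g\in\cF_0$, and each is measurable in $x$ by Fubini's theorem. With smoothing at scale $\eps'$, the proof of Theorem~\ref{thm:qupper} gives $\cR_n\le\cH(\eps,n)/n+\kappa(\eps')$. Letting $\eps'\downarrow\eps$ recovers the theorem as stated.

\end{document}
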